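\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TC}{\operatorname{TC}}
\begin{document}
\title{Local Stability of Treating Interference as Noise: A Short Proof Without a Genie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qu, Fan, Chen, Wang, and Dong recently showed that treating interference as noise (TIN) attains the sum capacity of every finite-alphabet $K$-user interference channel in an explicit neighborhood of a regular product channel. Their proof constructs an erasure genie, verifies that it is useful, and shows by a global perturbation argument that the resulting bound is tight. We give a direct proof that has none of these steps. It rests on one inequality: the temporal dependence that interference leaves in the outputs, summed over the receivers, is at most the temporal dependence of the outputs themselves. Every code is therefore bounded by the TIN sum rates of its own single-letter marginals. The argument gives the theorem with its original constants and shows that its tightness hypothesis is unnecessary for the capacity formula. Uniqueness of the optimal input follows from a second derivative.
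\end{abstract}
\begin{IEEEkeywords}
Interference channel, treating interference as noise, sum capacity, total correlation, single-letterization.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{I}{n} an interference channel, several transmitters send independent messages to their own receivers and disturb one another in doing so. The simplest strategy is for each pair to use a point-to-point code and to treat interference as noise (TIN). This is the Han--Kobayashi scheme \cite{HK} with no common messages. A basic question is when it attains the sum capacity.

For Gaussian channels with sufficiently weak cross gains, the optimality of TIN was proved in \cite{SKC,MK,AV}. These converses give the receivers side information from a genie. The genie must be useful, so that the enhanced channel has a tractable sum capacity, and smart, so that it adds nothing at the optimal input. Tan and Jafar \cite{TJ} recently enlarged the two-user regime without a genie, by comparing the entropy of one receiver's output with that of the disturbance at the other receiver.

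For discrete channels, Farsani \cite{Farsani} gave a genie-aided criterion in terms of less-noisy conditions. Liu, Nair, and Xia \cite{LNX} defined very weak interference and used a genie to find the sum capacity of certain binary channels. Gohari and Nair \cite{GN} developed outer bounds from auxiliary receivers that need not enhance the true ones.

The work closest to ours is that of Qu, Fan, Chen, Wang, and Dong \cite{QFCWD}. They proved that TIN is sum-rate optimal in an explicit neighborhood of any product of strictly positive channels of full row rank. To our knowledge, theirs is the only previous proof. It establishes a multiuser genie-aided converse, builds an erasure genie from a maximizer of the TIN sum rate, and checks a family of less-noisy conditions. It must then show that the same input also maximizes the genie-aided objective. This last step is the longest and needs a separate hypothesis.

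In this paper, we bound the mutual informations of the original channel directly. The block mutual information of a link differs from the sum of its single-letter values by two total correlations: a loss, due to memory in the output, and a gain, due to memory in the interference. We show that the gains add up to at most the losses. To do so, we compare each receiver with independent copies of the other receivers' actual outputs. Since the result bounds a code by the TIN objective itself, there is no second objective to maximize and no tightness to prove.

Several ingredients are borrowed. The elementary estimates of Section~\ref{sub:estimates}, the decomposition \eqref{eq:decomp}, and the bound on the second derivative of a product law in Section~\ref{sub:unique} have counterparts in \cite{QFCWD}. The telescoping identity \eqref{eq:hybrid} is a form of the Csisz\'ar--K\"orner identity \cite{CK}, and is also used in \cite{Farsani,QFCWD}. Conditionally independent copies of the interference appear as side information in \cite{TT}, and our copies of the outputs are auxiliary receivers in the spirit of \cite{GN}, although they have memory. The new step is Lemma~\ref{lem:memory}. Everything we use from these papers is proved below.

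Section~\ref{sec:model} gives the model and the statements, Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:conclusion} closes with a summary.

\emph{Notation:} Logarithms are natural. Distributions are row vectors, and a channel is a row-stochastic matrix acting on the right. The subscript $-i$ refers to all users other than $i$. We write $[K]=\{1,\ldots,K\}$, $[z]_+=\max\{z,0\}$, and $\smin(A)=\min_{\|v\|_2=1}\|vA\|_2$. For a sequence $G^N=(G_1,\ldots,G_N)$, we put $G_t^N=(G_t,\ldots,G_N)$. Its total correlation \cite{Watanabe} is
\begin{align}\label{eq:TC}
 \TC(G^N)&=\sum_tH(G_t)-H(G^N)\nonumber\\
 &=\sum_tI(G_{t+1}^N;G_t)\ge0,
\end{align}
and $\TC(G^N\mid C)$ is the same expression with every term conditioned on $C$. A conditional law such as $P_{G\mid C}$ is regarded as a random vector that is a function of $C$.

\section{Problem Definition and Main Results}\label{sec:model}
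\subsection{Channel Model and TIN Sum Rate}
Let $W$ be a memoryless interference channel with $K\ge2$ users, finite alphabets $\X_i$ and $\Y_i$, and receiver marginals $W_i(y\mid x_1,\ldots,x_K)$. In a code of length $N$, user $i$ maps a uniform message from a set $\mathcal M_i$ to $X_i^N=(X_{i,1},\ldots,X_{i,N})$, and receiver $i$ estimates it from $Y_i^N$. The messages are independent, and there is no feedback or input cost. The sum capacity $\Csum(W)$ is the supremum of the sum rates achievable with vanishing average error probabilities $P_{e,i}$.

Let $\mathcal D$ be the compact convex set of tuples $p=(p_1,\ldots,p_K)$ of input distributions. Write $W_{i,x_i}$ for the channel $W_i(\cdot\mid x_i,\cdot)$ from $\X_{-i}$ to $\Y_i$, and put $p_{-i}=\bigotimes_{j\ne i}p_j$. The averaged channel of user $i$ and the TIN sum rate are
\begin{equation}\label{eq:F}
 A_i^p(\cdot\mid x_i)=p_{-i}W_{i,x_i},\qquad
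 F_W(p)=\sum_iI(p_i;A_i^p),
\end{equation}
where $I(p_i;A_i^p)$ is the mutual information across $A_i^p$ with input $p_i$. Independent random codebooks with single-user decoding give the standard bound \cite[Ch.~6]{EGK}
\begin{equation}\label{eq:achievable}
 \Csum(W)\ge\max_{p\in\mathcal D}F_W(p).
\end{equation}

\subsection{Regular Product Channels}
Following \cite{QFCWD}, we call $V=\prod_iV_i(y_i\mid x_i)$ \emph{regular} if each $V_i$ has strictly positive entries and rank $n_i=|\X_i|\ge2$. Let $\alpha$ be the smallest entry of all the $V_i$, and let $\sigma_i=\smin(V_i)$. Then $0<\alpha\le1/2$ and $0<\sigma_i\le1$. The distance of $W$ from $V$ is
\begin{equation}\label{eq:distance}
 d(W,V)=\max_{i,x}\tfrac12\|W_i(\cdot\mid x)-V_i(\cdot\mid x_i)\|_1.
\end{equation}
For $\eps\ge0$, put $q=K-1$ and
\begin{align}
 a&=\alpha-\eps,& s_i&=\sigma_i-\sqrt{2n_i}\,\eps,\\
 N_i&=\prod_{j\ne i}n_j,& S_i&=\prod_{j\ne i}s_j.
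\end{align}

\subsection{Explicit Sum-Capacity Guarantee}
The theorem of \cite{QFCWD} involves a parameter $\tau\in(0,1)$ and the quantities
\begin{align}
 b&=\alpha-\frac{1+\tau}{1-\tau}\eps,&
 u_i&=\frac{N_i\eps^2}{(1-\tau)b\tau^qS_i^2},\label{eq:u}\\
 \ell_j&=\sum_{i\ne j}u_i,& c_j&=\tau-\tau^q\ell_j.
\end{align}
Let $M_{jl}=\sqrt{n_jn_l}$ for $j\ne l$ and $M_{jj}=0$. For a nonnegative vector $d\in\mathbb R^K$, set
\begin{align}
 w_i&=\sqrt2\,\eps\sum_{j\ne i}\sqrt{n_j}\,d_j,\label{eq:w}\\
 \Psi(d)&=\sum_i\Bigl(c_is_i^2d_i^2
   +(1-\tau)\Bigl[s_id_i-\frac{w_i}{1-\tau}\Bigr]_+^2\Bigr)\nonumber\\
 &\quad-K\eps\ln(1/a)\,d^{\mathsf T}Md.\label{eq:Psi}
\end{align}
The function $\Psi$ is positively homogeneous of degree two. Let $\Gamma(\eps,\tau)$ be its minimum over $d\ge0$ with $\|d\|_2=1$.

\begin{theorem}[{Local stability of TIN \cite[Thm.~1]{QFCWD}}]\label{thm:main}
Let $V$ be regular, and let $\eps\ge0$ and $\tau\in(0,1)$ be such that $b>0$, all $s_i>0$, all $\ell_j\le1$, and $\Gamma(\eps,\tau)\ge0$. If $d(W,V)\le\eps$, then
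\begin{equation}\label{eq:main}
 \Csum(W)=\max_{p\in\mathcal D}F_W(p).
\end{equation}
If moreover $\Gamma(\eps,\tau)>0$, the maximizer is unique.
\end{theorem}

We obtain \eqref{eq:main} from a stronger statement in which neither $\tau$ nor $\Gamma$ appears. Define
\begin{equation}\label{eq:kappa}
 \kappa_i=\frac{N_i\eps^2}{aS_i^2}.
\end{equation}

\begin{theorem}[Single-letterization]\label{thm:block}
Let $V$ be regular and $d(W,V)\le\eps$. Suppose that $a>0$, all $s_i>0$, and
\begin{equation}\label{eq:condition}
 \sum_{i\ne j}\kappa_i\le\frac14,\qquad j\in[K].
\end{equation}
Then, for every $N$ and all mutually independent input sequences $X_1^N,\ldots,X_K^N$,
\begin{equation}\label{eq:block}
 \sum_iI(X_i^N;Y_i^N)\le\sum_{t=1}^NF_W(p^{(t)}),
\end{equation}
where $p^{(t)}=(P_{X_{1,t}},\ldots,P_{X_{K,t}})$. In particular, \eqref{eq:main} holds.
\end{theorem}

The hypotheses of Theorem~\ref{thm:main} imply those of Theorem~\ref{thm:block}. Indeed, $0<b\le a$ and $(1-\tau)\tau^q\le1/4$, so $4\kappa_i\le u_i$, and $\ell_j\le1$ gives \eqref{eq:condition}.

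We also obtain a closed-form radius. Put $n=\max_in_i$ and $\sigma=\min_i\sigma_i$.

\begin{corollary}[Closed-form radius]\label{cor:radius}
If $V$ is regular, then \eqref{eq:main} holds whenever $d(W,V)$ is at most
\begin{equation}\label{eq:radius}
 \eps_0=\min\left\{\frac\alpha2,\
 \frac{\sigma^q}{q\sigma^{q-1}\sqrt{2n}+\sqrt{8qn^q/\alpha}}\right\}.
\end{equation}
\end{corollary}

\section{Proof of the Main Result}\label{sec:proof}
After recording some elementary estimates, we prove Theorem~\ref{thm:block} in Section~\ref{sub:memory}. Section~\ref{sub:unique} proves the uniqueness assertion and thereby completes Theorem~\ref{thm:main}. Section~\ref{sub:radius} treats the corollary. Throughout, $d(W,V)\le\eps$, $a>0$, and all $s_i>0$.

\subsection{Norm and Divergence Estimates}\label{sub:estimates}
If the entries of $v$ sum to zero, its positive and negative parts each have mass $\|v\|_1/2$. Hence
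\begin{equation}\label{eq:zerosum}
 2\|v\|_2^2\le\|v\|_1^2.
\end{equation}
For distributions $P$ and $Q$, we have
\begin{equation}\label{eq:KL}
 \|P-Q\|_2^2\le\KL(P\|Q)\le\frac{\|P-Q\|_2^2}{2a},
\end{equation}
where the upper bound requires all entries of $P$ and $Q$ to be at least $a$. The lower bound follows from \eqref{eq:zerosum} and Pinsker's inequality $\KL(P\|Q)\ge\frac12\|P-Q\|_1^2$. The upper bound is Taylor's theorem for $z\ln z$, whose second derivative is at most $1/a$ on $[a,1]$.

Each row of $W_{i,x_i}$ differs from $V_i(\cdot\mid x_i)$ by a zero-sum vector of $\ell_1$ norm at most $2\eps$. That vector has Euclidean norm at most $\sqrt2\,\eps$ and entries at most $\eps$ in magnitude. So all entries of $W_i$ are at least $a$. If $v$ is a zero-sum vector on $\X_{-i}$, the common row $V_i(\cdot\mid x_i)$ cancels in $vW_{i,x_i}$, and
\begin{equation}\label{eq:cross}
 \|vW_{i,x_i}\|_2\le\sqrt2\,\eps\|v\|_1\le\sqrt{2N_i}\,\eps\|v\|_2.
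\end{equation}
By averaging rows, $A_i^p-V_i$ has Frobenius norm at most $\sqrt{2n_i}\,\eps$. Therefore, for every $p\in\mathcal D$,
\begin{equation}\label{eq:direct}
 \smin(A_i^p)\ge s_i,\qquad
 \smin\Bigl(\bigotimes_{j\ne i}A_j^p\Bigr)\ge S_i.
\end{equation}
The second bound holds because the eigenvalues of the Gram matrices multiply under Kronecker products.

\subsection{Comparison of Output Memories}\label{sub:memory}
Fix independent input sequences $X_1^N,\ldots,X_K^N$, and put
\begin{equation}
 L_i=\TC(Y_i^N),\qquad G_i=\TC(Y_i^N\mid X_i^N).
\end{equation}
Since the users are independent and the channel is memoryless,
\begin{equation}\label{eq:letter}
 P_{Y_{i,t}\mid X_i^N}=A_i^{p^{(t)}}(\cdot\mid X_{i,t}).
\end{equation}
In particular, $H(Y_{i,t}\mid X_i^N)=H(Y_{i,t}\mid X_{i,t})$, so
\begin{equation}\label{eq:decomp}
 I(X_i^N;Y_i^N)=\sum_tI(X_{i,t};Y_{i,t})-L_i+G_i.
\end{equation}
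Thus \eqref{eq:block} says that the total gain $\sum_iG_i$ is at most the total loss $\sum_iL_i$.

\begin{lemma}[Memory comparison]\label{lem:memory}
If $\kappa_i\le1/2$, then
\begin{equation}\label{eq:memory}
 G_i\le2\kappa_i\sum_{j\ne i}(L_j+G_j).
\end{equation}
\end{lemma}
\begin{proof}
Fix a value $x_i^N$ of $X_i^N$ that has positive probability. Let $\bar X_t=(X_{j,t})_{j\ne i}$. We generate two observations of $\bar X^N$, conditionally independent given $\bar X^N$.
\begin{itemize}
\item Let $\bar Y^N$ be the output of the memoryless channel that applies $W_{i,x_{i,t}}$ to $\bar X_t$ at time $t$. By independence of the users, $\bar Y^N$ has the law of $Y_i^N$ given $X_i^N=x_i^N$.
\item For each $j\ne i$, pass $X_j^N$ through the block channel $P_{Y_j^N\mid X_j^N}$ of the original, unconditioned system, independently for different $j$. Call the output $Z_j^N$, and put $\bar Z_t=(Z_{j,t})_{j\ne i}$.
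\end{itemize}
The pairs $(X_j^N,Z_j^N)$ are independent, and each has the law of $(X_j^N,Y_j^N)$. Hence
\begin{equation}\label{eq:copies}
 \TC(\bar Z^N)=\sum_{j\ne i}L_j,\qquad
 \TC(\bar Z^N\mid\bar X^N)=\sum_{j\ne i}G_j.
\end{equation}
Also, \eqref{eq:letter} gives $P_{\bar Z_t\mid\bar X^N}=B_t(\cdot\mid\bar X_t)$, where $B_t=\bigotimes_{j\ne i}A_j^{p^{(t)}}$.

\emph{One letter:} Put
\[
 U_t=(\bar Y^{t-1},\bar Z_{t+1}^N),\qquad
 v_t=P_{\bar X_t\mid U_t}-P_{\bar X_t}.
\]
Since $U_t-\bar X_t-\bar Y_t$ is a Markov chain, $P_{\bar Y_t\mid U_t}-P_{\bar Y_t}=v_tW_{i,x_{i,t}}$. We apply the upper bound in \eqref{eq:KL}, then \eqref{eq:cross}, then \eqref{eq:direct}:
\begin{equation}\label{eq:upper}
 I(U_t;\bar Y_t)\le\frac{N_i\eps^2}{a}\E\|v_t\|_2^2
 \le\kappa_i\E\|v_tB_t\|_2^2.
\end{equation}
The tower property gives $\E[P_{\bar Z_t\mid U_t,\bar X^N}\mid U_t]=P_{\bar Z_t\mid U_t}$, while $\E[P_{\bar Z_t\mid\bar X^N}\mid U_t]=P_{\bar X_t\mid U_t}B_t$ and $P_{\bar Z_t}=P_{\bar X_t}B_t$. Therefore
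\begin{align*}
 v_tB_t&=\bigl(P_{\bar Z_t\mid U_t}-P_{\bar Z_t}\bigr)\\
 &\quad-\E\bigl[P_{\bar Z_t\mid U_t,\bar X^N}-P_{\bar Z_t\mid\bar X^N}\bigm|U_t\bigr].
\end{align*}
By Jensen's inequality and the lower bound in \eqref{eq:KL}, the two terms have mean squared norms at most $I(U_t;\bar Z_t)$ and $I(U_t;\bar Z_t\mid\bar X^N)$, respectively. The latter equals $I(\bar Z_{t+1}^N;\bar Z_t\mid\bar X^N)$, because $\bar Y^N$ and $\bar Z^N$ are independent given $\bar X^N$. Using $\|f-g\|_2^2\le2\|f\|_2^2+2\|g\|_2^2$ in \eqref{eq:upper}, we get
\begin{equation}\label{eq:oneletter}
 I(U_t;\bar Y_t)\le2\kappa_i\bigl[I(U_t;\bar Z_t)
 +I(\bar Z_{t+1}^N;\bar Z_t\mid\bar X^N)\bigr].
\end{equation}

\emph{Summing over time:} The differences
\[
 H(\bar Y^t,\bar Z_{t+1}^N)-H(\bar Y^{t-1},\bar Z_t^N)
 =H(\bar Y_t\mid U_t)-H(\bar Z_t\mid U_t)
\]
telescope to $H(\bar Y^N)-H(\bar Z^N)$. Equivalently,
\begin{equation}\label{eq:hybrid}
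 \TC(\bar Y^N)-\TC(\bar Z^N)
 =\sum_t\bigl[I(U_t;\bar Y_t)-I(U_t;\bar Z_t)\bigr].
\end{equation}
Since $U_t$ contains $\bar Z_{t+1}^N$, \eqref{eq:TC} gives $\sum_tI(U_t;\bar Z_t)\ge\TC(\bar Z^N)$. Substituting \eqref{eq:oneletter} in \eqref{eq:hybrid} and using $2\kappa_i\le1$, we find
\begin{align*}
 \TC(\bar Y^N)&\le\TC(\bar Z^N)-(1-2\kappa_i)\sum_tI(U_t;\bar Z_t)\\
 &\quad+2\kappa_i\TC(\bar Z^N\mid\bar X^N)\\
 &\le2\kappa_i\bigl[\TC(\bar Z^N)+\TC(\bar Z^N\mid\bar X^N)\bigr].
\end{align*}
By \eqref{eq:copies}, this is the right side of \eqref{eq:memory}. The average of $\TC(\bar Y^N)$ over $x_i^N$ is $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
As $K\ge2$, condition \eqref{eq:condition} gives $\kappa_i\le1/4$ for every $i$. Summing \eqref{eq:memory} over $i$ yields
\[
 \sum_iG_i\le\sum_j\Bigl(2\sum_{i\ne j}\kappa_i\Bigr)(L_j+G_j)
 \le\frac12\sum_j(L_j+G_j).
\]
Hence $\sum_iG_i\le\sum_iL_i$, and \eqref{eq:decomp} gives \eqref{eq:block}.

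The input sequences of any code are independent. Fano's inequality, $(1-P_{e,i})\ln|\mathcal M_i|\le I(X_i^N;Y_i^N)+\ln2$, and \eqref{eq:block} therefore give $\Csum(W)\le\max_pF_W(p)$. The reverse inequality is \eqref{eq:achievable}.
\end{proof}

\subsection{Uniqueness of the Optimal Input}\label{sub:unique}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:main} follows from Theorem~\ref{thm:block}. It remains to show that $F_W$ is strictly concave on $\mathcal D$ when $\Gamma(\eps,\tau)>0$. Let $p$ move along a segment in $\mathcal D$ with constant velocity $\delta\ne0$, and let primes denote derivatives along it. Put $d_j=\|\delta_j\|_2$, so that $\|\delta_j\|_1\le\sqrt{n_j}\,d_j$, and define $w_i$ by \eqref{eq:w}.

\emph{The second derivative:} Fix $i$, and write $A=A_i^p$, $\pi(x_i,y)=p_i(x_i)A(y\mid x_i)$, and $\mu=p_iA$. The entries of $A$ and $\mu$ lie in $[a,1]$, so $I_i=I(p_i;A)=\sum\pi\ln(A/\mu)$ is smooth. Since $\mu'$ and the rows of $A'$ sum to zero, $I_i'=\sum\pi'\ln(A/\mu)$ and
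\begin{equation}\label{eq:second}
 I_i''=\sum_{x_i,y}\pi''\ln\frac A\mu
 +\sum_{x_i,y}p_i\frac{(A')^2}{A}-\sum_y\frac{(\mu')^2}{\mu}.
\end{equation}
We bound the three sums in turn. With $P=\bigotimes_jp_j$, the function $\pi$ differs from $\sum_{x_{-i}}P(x)[W_i(y\mid x)-V_i(y\mid x_i)]$ by the affine term $p_i(x_i)V_i(y\mid x_i)$. The product rule then gives
\[
 \|\pi''\|_1\le2\eps\|P''\|_1
 \le2\eps\sum_{j\ne l}\|\delta_j\|_1\|\delta_l\|_1
 \le2\eps\,d^{\mathsf T}Md,
\]
so the first sum is at most $2\eps\ln(1/a)\,d^{\mathsf T}Md$. Each row $p_{-i}'W_{i,x_i}$ of $A'$ has Euclidean norm at most $w_i$, by \eqref{eq:cross} and $\|p_{-i}'\|_1\le\sum_{j\ne i}\|\delta_j\|_1$. So the second sum is at most $w_i^2/a$. Finally, $\mu'=\delta_iA+p_iA'$, so Cauchy--Schwarz, \eqref{eq:zerosum}, and \eqref{eq:direct} give
\[
 \sum_y\frac{(\mu')^2}{\mu}\ge\|\mu'\|_1^2\ge2\|\mu'\|_2^2\ge2[s_id_i-w_i]_+^2.
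\]
Writing $r_i=s_id_i$ and summing over $i$, we obtain
\begin{align}\label{eq:curvature}
 -\tfrac12F_W''&\ge\sum_i\Bigl([r_i-w_i]_+^2-\frac{w_i^2}{2a}\Bigr)\nonumber\\
 &\quad-K\eps\ln(1/a)\,d^{\mathsf T}Md.
\end{align}

\emph{Comparison with $\Psi$:} We have
\begin{equation}\label{eq:cmp1}
 \tau r_i^2+(1-\tau)\Bigl[r_i-\frac{w_i}{1-\tau}\Bigr]_+^2
 \le[r_i-w_i]_+^2+\frac{\tau w_i^2}{1-\tau}.
\end{equation}
Indeed, for $r_i\le w_i$ the left side is at most $\tau w_i^2$. For $r_i\ge w_i$, removing the positive part on the left turns \eqref{eq:cmp1} into an identity.

The numbers $n_j/s_j^2$ are at least $2$, so their sum over $j\ne i$ is at most their product $N_i/S_i^2$. Cauchy--Schwarz thus gives $w_i^2\le2\eps^2(N_i/S_i^2)\sum_{j\ne i}r_j^2$. By \eqref{eq:u} and $0<b\le a\le1/2$,
\begin{equation}\label{eq:cmp2}
 \tau^qu_i\sum_{j\ne i}r_j^2\ge\frac{w_i^2}{2a(1-\tau)}
 \ge\frac{w_i^2}{2a}+\frac{\tau w_i^2}{1-\tau}.
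\end{equation}
Subtract \eqref{eq:cmp2} from \eqref{eq:cmp1}, sum over $i$, and use $\sum_ic_ir_i^2=\sum_i(\tau r_i^2-\tau^qu_i\sum_{j\ne i}r_j^2)$. This shows that $\Psi(d)$ is at most the right side of \eqref{eq:curvature}. Hence
\[
 F_W''\le-2\Psi(d)\le-2\Gamma(\eps,\tau)\|d\|_2^2<0,
\]
and $F_W$ has only one maximizer.
\end{proof}

\subsection{Perturbation Radius}\label{sub:radius}
\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Take $\eps=\eps_0$ and $s=\sigma-\sqrt{2n}\,\eps$. Then $a\ge\alpha/2$ and $s_i\ge s>0$. Bernoulli's inequality and \eqref{eq:radius} give
\[
 s^q\ge\sigma^q-q\sigma^{q-1}\sqrt{2n}\,\eps\ge\eps\sqrt{8qn^q/\alpha}.
\]
Therefore $\kappa_i\le2n^q\eps^2/(\alpha s^{2q})\le1/(4q)$, and Theorem~\ref{thm:block} applies.
\end{proof}

The radius in \cite[Cor.~1]{QFCWD} is smaller. It has $\alpha/4$ in place of $\alpha/2$ and $2^{q+3}$ in place of $8$, and its minimum includes a third term that enforces $\Gamma\ge0$. Dropping that requirement can change the order of the radius. For two binary symmetric links with crossover probability $(1-\sigma)/2$, evaluating $\Psi$ at $d_1=d_2$ shows that $\Gamma\ge0$ forces $\eps\le\sigma^2/(4\ln2)$ for every $\tau$. Condition \eqref{eq:condition} reads $\eps\sqrt{8/a}\le\sigma-2\eps$, which allows $\eps=(1/6-o(1))\sigma$ as $\sigma\to0$.

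\section{Conclusion}\label{sec:conclusion}
The local optimality of TIN follows from a single comparison between the conditional and unconditional total correlations of the channel outputs. The converse needs no genie, no erasure construction, and no information about the optimal input. The hypothesis on $\Gamma$ in \cite{QFCWD} plays no part in the capacity formula; we use it only to make the TIN objective strictly concave, which gives uniqueness. We do not claim that condition \eqref{eq:condition} is sharp.

\end{document}
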